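\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\DeclareMathOperator{\LipSh}{LipSh}
\DeclareMathOperator{\OrSh}{OrSh}
\DeclareMathOperator{\StSh}{StSh}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\begin{document}

\title{Interiors of sets of vector fields with shadowing:\\
a description in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
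\maketitle

\section{Abstract}

We determine the $C^1$-interiors of the sets of vector fields with the oriented
and the standard shadowing properties on an arbitrary closed manifold. The two
interiors coincide. They consist of the Axiom~A fields without cycles that
satisfy an explicit weakened transversality condition at saddle-foci. This is
the set of structurally stable fields if and only if the dimension is at
most~3. If the distortion of reparametrizations must tend to zero at a
prescribed rate, however slow, the interior is the set of structurally stable
fields in every dimension.

\section{Introduction}

A dynamical system has shadowing if its approximate trajectories stay close to
exact ones; see the monographs \cite{Pil,PS}. For diffeomorphisms, Sakai
\cite{Sak} proved that $C^1$-robust shadowing is equivalent to structural
stability. For flows the exact trajectory has to be reparametrized, and the
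answer depends on which reparametrizations are allowed.

Lee and Sakai \cite{LS} extended Sakai's theorem to fields without rest points.
Tikhomirov \cite{Tikh} showed that structural stability is equivalent to robust
Lipschitz shadowing and, in dimension at most 3, to robust oriented shadowing.
Robustness was later removed from the first statement \cite{PPT}. Pilyugin and
Tikhomirov \cite{PT} proved the second statement in all dimensions for fields
that robustly avoid nontransverse connections between two saddle-foci. They also
constructed a field on $S^2\times S^2$ that has such a connection and has robust
oriented shadowing. Gan, Li and Tikhomirov \cite{GLT} proved that robust oriented
shadowing implies $\Omega$-stability.

These results do not say which $\Omega$-stable fields have robust shadowing. Nor
do they decide whether robust \emph{standard} shadowing implies structural
stability. It is suggested in \cite{Tikh2} that it does not, with the remark that
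the proof from \cite{PT} does not apply. Without robustness, the oriented and
standard properties are different \cite{Tikh2,JOR}.

In this paper we settle both questions and find out what happens when the
reparametrizations are restricted by a rate. The idea that rotation near a
saddle-focus can make up for a lack of transversality is due to \cite{PT}. The
scheme of our perturbation arguments (linearize, flatten an invariant manifold,
test a pseudotrajectory) comes from \cite{Tikh,PT}. A rotation that is only
$C^1$ was used to destroy standard shadowing in \cite{Tikh2}. For topological
substitutes for transversality in the case of diffeomorphisms, see \cite{Mur}.

\section{Main notation and results}

Let $M$ be a smooth closed connected Riemannian manifold of dimension $n$.
Vector fields are of class $C^1$, and their convergence is understood in the
$C^1$ topology. We write $\Int^1$ for the interior in this topology and
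$\phi(t,x)$ for the flow of the field under consideration.

A map $g:\RR\to M$ is a \emph{$d$-pseudotrajectory} if
$\dist(g(\tau+t),\phi(t,g(\tau)))<d$ for all $\tau\in\RR$ and $|t|<1$. A
\emph{reparametrization} is an increasing homeomorphism $h$ of $\RR$ with
$h(0)=0$. It belongs to $\Rep(a)$ if all its difference quotients lie in
$[1-a,1+a]$. We say that $g$ is \emph{$\ep$-shadowed with $h$} if, for some
$x\in M$,
$$
\dist(\phi(h(t),x),g(t))<\ep,\qquad t\in\RR .
$$

\begin{defin}
A field belongs to $\OrSh$ (\emph{oriented shadowing}) if for every $\ep>0$ there
is $d>0$ such that every $d$-pseudotrajectory is $\ep$-shadowed with some $h$. It
belongs to $\StSh$ (\emph{standard shadowing}) if one can take $h\in\Rep(\ep)$.
\end{defin}

\begin{defin}
A \emph{rate} is a function $\mu$ on $(0,1)$ with $\mu(d)\ge d$ and $\mu(d)\to0$
as $d\to0$. A field belongs to $\Sh_\mu$ if there is $L>0$ with the following
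property: for every $\ep>0$ and all sufficiently small $d$, every
$d$-pseudotrajectory is $\ep$-shadowed with some $h\in\Rep(L\mu(d))$.
\end{defin}

The Lipschitz shadowing property $\LipSh$ requires both $\ep=Ld$ and
$h\in\Rep(Ld)$. Let $S$ be the set of structurally stable fields. By
\cite{Pil97}, $S\subset\LipSh$. Thus
$$
S\subset\LipSh\subset\Sh_\mu\subset\StSh\subset\OrSh .
$$

Let $\Aa$ be the set of fields that satisfy Axiom~A and have no cycles. It is
open and coincides with the set of $\Omega$-stable fields \cite{PuSh,Hay}. The
nonwandering set $\Omega$ of $X\in\Aa$ is a finite union of hyperbolic basic
sets. Each of them is a rest point or contains no rest points. For
$x\notin\Omega$, let $\Lambda^\pm(x)$ be the basic sets approached by $\phi(t,x)$
as $t\to\pm\infty$. Let $W^s(x)$ and $W^u(x)$ be the stable and unstable
manifolds of the trajectory of $x$, and let $T^s_x$ and $T^u_x$ be their tangent
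spaces at $x$. Both spaces contain $X(x)$. We call $x$ a \emph{tangency} if
$T^s_x+T^u_x\ne T_xM$. The set $S$ consists of the fields in $\Aa$ without
tangencies \cite{Rob,Hay}.

A hyperbolic rest point $p$ is called a \emph{$u$-focus} if the eigenvalues of
$DX(p)$ with the smallest positive real part are two simple nonreal eigenvalues
$\lambda=\alpha+i\omega$ and $\bar\lambda$. Take $\rho>\alpha$ smaller than all
other positive real parts, and put
\begin{align*}
E^{cs}_x&=\{v\in T_xM:\ e^{-\rho t}|D\phi(t,x)v|\to0,\ t\to+\infty\},&&x\in W^s(p),\\
E^{uu}_x&=\{v\in T_xM:\ e^{\rho t}|D\phi(-t,x)v|\to0,\ t\to+\infty\},&&x\in W^u(p).
\end{align*}
Then $T^s_x$ has codimension 2 in $E^{cs}_x$, and $E^{uu}_x$ has codimension 2 in
$T^u_x$.

\begin{defin}\label{Adm}
Let $X\in\Aa$ and let $P$ be a set of $u$-foci of $X$. For $x\notin\Omega$ put
$$
G_x=\begin{cases}E^{uu}_x+\RR X(x),&\Lambda^-(x)\in P,\\
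T^u_x,&\Lambda^-(x)\notin P,\end{cases}
\qquad H_x=G_x+T^s_x .
$$
The set $P$ is \emph{admissible} for $X$ if, whenever $H_x\ne T_xM$,
\begin{equation}\label{cond}
\Lambda^+(x)\in P,\qquad \codim H_x=1,\qquad H_x+E^{cs}_x=T_xM .
\end{equation}
We write $X\in\ST$ (\emph{spiral transversality}) if $X\in\Aa$ and there are
disjoint sets $P$ and $Q$ that are admissible for $X$ and for $-X$, respectively.
\end{defin}

For $P=Q=\emptyset$ this is the strong transversality condition. In general,
tangencies of codimension one from $Q$ to $P$ are allowed. In exchange, a
stronger condition is imposed on the trajectories that leave $P$ or enter $Q$.
The definition involves only the field $X$ and not its perturbations.

Our results are as follows.

\begin{thm}\label{Main}
$\Int^1(\OrSh)=\Int^1(\StSh)=\ST$.
\end{thm}

\begin{thm}\label{Rate}
$\Int^1(\Sh_\mu)=S$ for every rate $\mu$.
\end{thm}

\begin{thm}\label{Dim}
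$\ST=S$ if and only if $\dim M\le3$.
\end{thm}

Theorems \ref{Main} and \ref{Dim} contain Theorem 2 of \cite{Tikh}, and Theorem
\ref{Rate} contains Theorem 1 of \cite{Tikh}. Unlike \cite{PPT}, Theorem
\ref{Rate} needs no Lipschitz bound on the distance or on the reparametrization.
By Theorems \ref{Main} and \ref{Dim}, it becomes false on every manifold of
dimension at least 4 if no rate is prescribed.

\section{Proof of Theorem \ref{Main}}

We prove that $\ST$ is open, that $\ST\subset\StSh$, and that
$\Int^1(\OrSh)\subset\ST$. These three statements imply the theorem.

\subsection{Preliminaries}

We use standard facts of hyperbolic theory \cite{FH,SSTC}. A field $X\in\Aa$ has
a smooth Lyapunov function $\Ll$ such that $X\Ll<0$ outside $\Omega$ and $\Ll$
takes distinct constant values on the basic sets \cite{Con,FP}. Closed
trajectories are dense in every basic set other than a rest point. Local
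invariant manifolds and the spaces $T^s,T^u,E^{cs},E^{uu}$ along them depend
continuously on the field. The symbols $W^s_\loc(x)$ and $W^u_\loc(x)$ denote
small neighborhoods of $x$ in the intrinsic topology of $W^s(x)$ and $W^u(x)$.

Covectors are transported along trajectories by the rule
$\xi(t)=\xi\circ D\phi(t,x)^{-1}$. Near a $u$-focus $p$ we use smooth coordinates
$(y,z,w)$, with $z\in\CC$, in which $p=0$ and
$$
A=DX(p)=\diag(A_s,\lambda,A_w).
$$
Here $y$ is the stable coordinate and $\|e^{-tA_w}\|\le Ce^{-\rho t}$ for
$t\ge0$. The Euclidean norms are chosen so that the linear flow strictly
decreases $|y|$ and strictly increases $|w|$. A covector is written as
$(\xi_y,\xi_z,\xi_w)$, where $\xi_z$ acts by $z\mapsto\re(\xi_zz)$.

The strong unstable manifold $W^{uu}(p)\subset W^u(p)$ is tangent to $E^{uu}$.
A point $x\in W^u(p)$ belongs to it if and only if $X(x)\in E^{uu}_x$. If
$x\in W^u(p)\setminus W^{uu}(p)$, then $\phi(-t,x)$ tends to $p$ tangentially to
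the $z$-plane.

A covector at $x\in W^s(p)$ is called \emph{leading} if it annihilates $T^s_x$
but not $E^{cs}_x$. For a leading covector, the $y$- and $w$-components of
$\xi(t)/|\xi(t)|$ tend to zero as $t\to+\infty$. The last two conditions in
\eqref{cond} say that the annihilator of $H_x$ is spanned by one leading
covector.

\begin{lem}\label{Broken}
Let $g_k$ be $d_k$-pseudotrajectories of $X\in\Aa$, where $d_k\to0$. After
passing to a subsequence, there are distinct basic sets
$\Lambda_0,\dots,\Lambda_m$, $m\ge0$, points $x_1,\dots,x_m\notin\Omega$, and
times
$$
-\infty=s_k^0<s_k^1<\dots<s_k^m<s_k^{m+1}=+\infty
$$
with the following properties:
\begin{enumerate}
\item $\Lambda^-(x_i)=\Lambda_{i-1}$, $\Lambda^+(x_i)=\Lambda_i$, and
$T_k^i:=s_k^{i+1}-s_k^i\to\infty$;
\item $g_k(s_k^i+t)\to\phi(t,x_i)$ locally uniformly in $t$;
\item for every neighborhood $U$ of $\Lambda_i$ there is $R$ such that
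$g_k(t)\in U$ for $s_k^i+R\le t\le s_k^{i+1}-R$ and all large $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Separate the values of $\Ll$ on the basic sets by finitely many thin strips
$\{|\Ll-c|\le\theta\}$ disjoint from $\Omega$. For large $k$, the map $g_k$
crosses each strip at most once, and only downwards.

Select sequences of times one after another. Suppose that there is a sequence
$t_k$ whose distance from those already selected tends to infinity and for which
$g_k(t_k)$ has a limit point outside $\Omega$. Then pass to a subsequence and add
$t_k$ to the list. Every limit trajectory obtained in this way crosses a strip,
so the process stops. At that moment $g_k(t)$ is close to $\Omega$ whenever $k$
is large and $t$ is far from the selected times. Since the jumps are small, $g_k$
stays near a single basic set on each of the gaps.
\end{proof}

\subsection{Openness}

\begin{lem}\label{Open}
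The set $\ST$ is open.
\end{lem}

\begin{proof}
It suffices to show that the continuation of an admissible set $P$ is admissible
for all fields near $X$. The continuation of a $u$-focus is a $u$-focus. Suppose
that $Y_k\to X$ and that \eqref{cond} fails along a wandering trajectory $g_k$ of
$Y_k$ on which $H\ne TM$.

Apply Lemma \ref{Broken} to the $g_k$, regarded as pseudotrajectories of $X$.
Since the basic sets are isolated, $m\ge1$, and $g_k$ goes from the continuation
of $\Lambda_0$ to that of $\Lambda_m$. Let $\Xi_k$ be the annihilator of $H$ at
$g_k(s_k^m)$. We may assume that the $\Xi_k$ have constant dimension and converge
to $\Xi\subset T^*_{x_m}M$.

Take a unit covector $\xi_m\in\Xi$ and approximate it by covectors from $\Xi_k$.
Transport these along $g_k$ to the times $s^i_k$, normalize them, and pass to
limits $\xi_i\in T^*_{x_i}M$. Each $\xi_i$ annihilates $X(x_i)$. By continuity,
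$\xi_1$ annihilates $G_{x_1}$ and $\xi_m$ annihilates $T^s_{x_m}$. We claim that,
for $i<m$,
\begin{enumerate}
\item[(a)] if $\xi_i$ does not annihilate $T^s_{x_i}$, then $\xi_{i+1}$
annihilates $T^u_{x_{i+1}}$;
\item[(b)] if $\Lambda_i\in P$ and $\xi_i$ does not annihilate $E^{cs}_{x_i}$,
then $\xi_{i+1}$ annihilates $E^{uu}_{x_{i+1}}$.
\end{enumerate}
Both claims follow from the cone argument for a dominated splitting $E\oplus F$
over $\Lambda_i$. In (a) the splitting is $E^s\oplus(\RR X\oplus E^u)$, and in
(b) it is $E^{cs}\oplus E^{uu}$. By assumption, $\ker\xi_i$ contains a complement
of the continuation of $E$ to $x_i$. This complement enters the cone around $F$
in finite time. Hence, for large $k$, so does a nearby subspace of the kernel of
the approximating covector. That subspace stays in the cone while $g_k$ is near
$\Lambda_i$. Its limit at $x_{i+1}$ lies in the cone for all large negative
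times, and is therefore the continuation of $F$.

Let $j$ be the least index such that $\xi_i$ annihilates $T^s_{x_i}$ for all
$i\ge j$. Then $\xi_j$ annihilates $G_{x_j}$; for $j>1$ this follows from (a). So
$\xi_j$ annihilates $H_{x_j}$. By \eqref{cond}, $\Lambda_j\in P$ and $\xi_j$ is
leading. If $j<m$, then (b) shows that $\xi_{j+1}$ annihilates $H_{x_{j+1}}$, and
we can repeat the argument.

Thus $\Lambda_m\in P$, and all of $\Xi$ annihilates $H_{x_m}$. Hence $\Xi$ is a
line spanned by a leading covector. The same is then true of $\Xi_k$ for large
$k$, so \eqref{cond} holds along $g_k$. This is a contradiction.
\end{proof}

\subsection{Spiral transversality implies standard shadowing}

Let $X\in\ST$ and $\ep>0$. It suffices to prove that every sequence of
$d_k$-pseudotrajectories $g_k$ with $d_k\to0$ contains a term that is
$\ep$-shadowed with some $h\in\Rep(\ep)$. Apply Lemma \ref{Broken}. If $m=0$, the
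shadowing lemma for a hyperbolic set applies. Let $m\ge1$, and take small smooth
transversals $\Sigma_i$ through the points $x_i$. We first shadow each piece of
$g_k$ by a family of trajectory segments, and then match their ends.

\begin{lem}\label{Pass}
There are $\kappa>0$ and compact discs $D_i^s$, $D_i^u$, which are neighborhoods
of $x_i$ in $W^s_\loc(x_i)\cap\Sigma_i$ and $W^u_\loc(x_i)\cap\Sigma_i$, with the
following property. For large $k$ and $0<i<m$ there is a family of trajectory
segments, going from $I_i\in\Sigma_i$ to $O_{i+1}\in\Sigma_{i+1}$, such that
\begin{enumerate}
\item the segment depends continuously on $(a,b)\in D_i^s\times D_{i+1}^u$ and,
if $\Lambda_i$ is a rest point, on a further parameter
$T\in[(1-\kappa)T^i_k,(1+\kappa)T^i_k]$;
\item $I_i\to a$ and $O_{i+1}\to b$ uniformly as $k\to\infty$;
\item each segment $\ep$-shadows $g_k$ on $[s_k^i,s_k^{i+1}]$, after a time
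change that matches the endpoints and has slopes in $[1-\ep,1+\ep]$.
\end{enumerate}
For $i=0$ and $i=m$ the same holds for semitrajectories that depend only on $b$
and only on $a$, respectively. If $\Lambda_0$ is a rest point, then $O_1=b$. If
$\Lambda_m$ is a rest point, then $I_m=a$.
\end{lem}

\begin{proof}
Let $\Lambda_i=p$ be a rest point. Take $R_0$ so large that the points
$\phi(t,x_i)$ and $\phi(-t,x_{i+1})$, $t\ge R_0$, lie in a very small
neighborhood of $p$, and that $g_k$ is $\ep/2$-close to $p$ on
$[s_k^i+R_0,s_k^{i+1}-R_0]$. Then choose the discs small. For any $R\ge R_0$, put
$\tilde a=\phi(R,a)$, $\tilde b=\phi(-R,b)$ and $T'=T-2R$.

Shilnikov's boundary value problem \cite[Ch.~2]{SSTC}
\begin{equation}\label{bvp}
x^s(0)=\tilde a^s,\qquad x^u(T')=\tilde b^u
\end{equation}
has a unique solution $x(t)$ near $p$. Here the superscripts denote stable and
unstable coordinates. The solution is continuous in the parameters and satisfies
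\begin{equation}\label{decay}
|x(t)|\le C\bigl(|\tilde a|e^{-ct}+|\tilde b|e^{-c(T'-t)}\bigr).
\end{equation}
Moreover, $x(0)\to\tilde a$ and $x(T')\to\tilde b$ uniformly as $T\to\infty$.
Extend the solution to $\Sigma_i$ and $\Sigma_{i+1}$. As the time change, take
translations on the two end intervals of length $R_0$ and an affine map between
them. Between these intervals both curves are $\ep/2$-close to $p$. So all three
properties hold with $\kappa=\ep/3$. Note that $R$ may be increased without
changing the discs. For $i=0$ or $i=m$, take the semitrajectory of $b$ or of $a$.

Now suppose that $\Lambda_i$ contains no rest points. Extend the hyperbolic
splitting of the normal bundle continuously to a neighborhood of $\Lambda_i$. Fix
a large $\tau$, then a small $\nu$, then a large $R$. Divide
$[s_k^i+R,s_k^{i+1}-R]$ by points $t_0<\dots<t_N$ into steps of length $\tau$,
except for one middle step of length in $[\tau,2\tau]$.

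On the $\nu$-balls in the normal discs at the points $g_k(t_j)$, the Poincar\'e
maps have the form $v\mapsto B_jv+f_j(v)$. Here $B_j=\diag(B_j^s,B_j^u)$ with
$\|B_j^s\|,\|(B_j^u)^{-1}\|\le1/4$. Also $f_j(0)=O(d_k)$, and the Lipschitz
constants of the $f_j$ are small. For given $v_0^s$ and $v_N^u$ of norm at most
$\nu$, the equations
$$
v^s_{j+1}=B_j^sv_j^s+f_j^s(v_j),\qquad
v_j^u=(B_j^u)^{-1}\bigl(v_{j+1}^u-f_j^u(v_j)\bigr)
$$
define a contraction of the $\nu$-ball in the maximum norm. Take $v_0^s$ and
$v_N^u$ from the points where the trajectories of $a$ and $b$ meet the first and
the last disc. The fixed point gives a trajectory segment that is continuous in
$(a,b)$. Its distance from $g_k$ and the errors in its transit times are
$O(\nu+d_k)$. This gives property 3 if the discs $D$ are small.

As $k\to\infty$, any limit of the sequences $(v_j)$ solves the one-sided problem
along the trajectory of $x_i$. This problem has a unique solution, which is the
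trajectory of $a$. Hence $I_i\to a$, uniformly by compactness. In the same way,
$O_{i+1}\to b$. For $i=0$ or $i=m$, use the one-sided problem.
\end{proof}

\emph{Choice of the centers.} If $x_i$ is a tangency, then $\Lambda_i\in P$ and
$\Lambda_{i-1}\in Q$. Since $P\cap Q=\emptyset$, we have
$H_{x_i}=T^u_{x_i}+T^s_{x_i}$. This is a hyperplane, and its annihilator is
leading for both $X$ and $-X$. It also follows that $x_{i-1}$ and $x_{i+1}$, when
they exist, are not tangencies.

Suppose that $x_i$ is not a tangency. Near $x_i$, the set $J=D_i^u\cap D_i^s$ is
a manifold. If $p=\Lambda_{i-1}\in P$, then the closed set $J\cap W^{uu}(p)$ is
nowhere dense in $J$ near $x_i$. Indeed, at an interior point $x$ of this set we
would have $T^u_x\cap T^s_x\subset E^{uu}_x=G_x$. Then $\codim H_x=2$, contrary
to \eqref{cond}. The symmetric statement holds if $\Lambda_i\in Q$. So we can
choose $\bar x_i\in J$ near $x_i$ outside the strong unstable manifolds of the
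points of $P$ and the strong stable manifolds of the points of $Q$. If $x_i$ is a
tangency, put $\bar x_i=x_i$.

Choose subdiscs $\hat D_i^u\subset D_i^u$ and $\hat D_i^s\subset D_i^s$ through
$\bar x_i$ whose tangent spaces at $\bar x_i$ are independent and span
$(T^u+T^s)\cap T\Sigma_i$. Introduce $C^1$ coordinates $(u,s,\ell)$ on
$\Sigma_i$, centered at $\bar x_i$, such that $\hat D_i^u$ and $\hat D_i^s$ are
balls in the $u$- and $s$-planes. The scalar coordinate $\ell$ is present only if
$x_i$ is a tangency. From now on the parameters $a,b$ range over these subdiscs.

\begin{lem}\label{Phase}
Let $x_i$ be a tangency, where $i<m$, and let $\alpha\pm i\omega$ be the leading
unstable eigenvalues at $p=\Lambda_i$. If $R$ in \eqref{bvp} is large and
$\hat D_i^s$, $\hat D_{i+1}^u$ are small, then for large $k$
$$
\ell(I_i)=r(\cos\vartheta+e),\qquad r>0,\quad |e|\le1/4,
$$
where $r,\vartheta,e$ are continuous functions of $(a,b,T)$ and, uniformly,
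$$
\log r=-\alpha T+o(T),\qquad \vartheta=-\omega T+o(T).
$$
\end{lem}

\begin{proof}
The difference $v(t)=x(t)-\phi(t,\tilde a)=(y,z,w)(t)$ solves a linear equation
$\dot v=A(t)v$, where $A(t)$ is the mean of $DX$ over the segment joining the two
points. By \eqref{decay}, $\sup\|A(t)-A\|$ is small for large $R$, and
$\int_0^{T'}\|A(t)-A\|\,dt=o(T)$.

Fix a small $\theta>0$. For large $R$, the cone $|y|\le\theta|(z,w)|$ is forward
invariant for this equation, and the cone $|w|\le\theta|(y,z)|$ is backward
invariant. The first cone contains $v(0)$, since $y(0)=0$. We have
$v(T')\to\tilde b$ and $\bar x_{i+1}\notin W^{uu}(p)$. So, for large $R$ and
small discs, the second cone contains $v(T')$, and $z(T')$ stays close to a fixed
nonzero number. Thus $|y|+|w|\le C\theta|z|$ on $[0,T']$. It follows that
$z\ne0$ and $|\dot z/z-\lambda|\le C\|A(t)-A\|$. Integrating, we get a continuous
branch
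\begin{equation}\label{logz}
\log z(0)=-\lambda T+o(T).
\end{equation}

Extend $\ell$ along trajectories to a $C^1$ function near $\phi(R,x_i)$. Then
$\ell(\tilde a)=0$ and $\ell(x(0))=\ell(I_i)$. The differential of $\ell$ at
$\phi(R,x_i)$ is the transport of a leading covector. For large $R$ it equals
$c\re(e^{i\vartheta_0}z)$, for some $c>0$ and $\vartheta_0$, up to a small
relative error. For small discs and large $k$, the same is true of $d\ell$ on the
segment $[\tilde a,x(0)]$. By the mean value theorem,
$$
\ell(I_i)=c|z(0)|\bigl(\cos(\arg z(0)+\vartheta_0)+e\bigr),\qquad |e|\le1/4 .
$$
It remains to apply \eqref{logz}.
\end{proof}

\emph{Matching.} We have to solve the equations $O_i=I_i$, $1\le i\le m$. Denote
the parameters in $\Sigma_i$ by $a_i\in\hat D_i^s$ and $b_i\in\hat D_i^u$. The
$u$- and $s$-components of the equations can be written as
\begin{equation}\label{fix1}
b_i=b_i-u(O_i)+u(I_i),\qquad a_i=a_i-s(I_i)+s(O_i).
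\end{equation}
By Lemma \ref{Pass}, the right-hand sides tend to zero uniformly.

Each tangency $x_i$ gives one more equation, $\ell(O_i)=\ell(I_i)$. If $m=1$, it
reads $0=0$. Let $m>1$. Let $\alpha'$ be the analog of $\alpha$ for $-X$ at
$\Lambda_{i-1}$. Pass to a subsequence and reverse time if necessary, so that
$\alpha T_k^i\le\alpha'T_k^{i-1}$; in particular, $T_k^i<\infty$. If $i=1$, then
$\ell(O_i)=0$. If $i>1$, fix the time parameter at $\Lambda_{i-1}$ equal to
$(1+\kappa)T_k^{i-1}$. In both cases, let the time parameter $T$ at $\Lambda_i$
vary in the interval
$$
\Delta=[(1-\kappa/2)T_k^i,\ (1+\kappa/2)T_k^i].
$$
If $i>1$, Lemma \ref{Phase} and its time-reversed version give
$$
\log\frac{|\ell(O_i)|}{r}\le-\frac{\kappa}{2}\alpha'T_k^{i-1}+o(T_k^{i-1})\to-\infty .
$$
So $E=\ell(O_i)/r-e$ satisfies $|E|\le1/2$ for large $k$, and our equation is
$\cos\vartheta=E$. Choose integers $n_k$ with $2\pi n_k=-\omega T_k^i+O(1)$. It
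is enough to solve
\begin{equation}\label{fix2}
T=T+\omega^{-1}\bigl(\vartheta-\arccos E-2\pi n_k\bigr).
\end{equation}
The right-hand side equals $T_k^i+o(T_k^i)$, and so belongs to $\Delta$.

Since $P\cap Q=\emptyset$, no rest point is used for two tangencies. At the
remaining rest points put $T=T_k^i$. For large $k$, the right-hand sides of
\eqref{fix1} and \eqref{fix2} define a continuous map of a product of balls and
intervals into itself. At a fixed point, which exists by Brouwer's theorem, the
segments form a single trajectory. By Lemma \ref{Pass}, it $\ep$-shadows $g_k$
with a reparametrization from $\Rep(\ep)$. Thus $\ST\subset\StSh$.

\subsection{Robust oriented shadowing implies spiral transversality}

Put $\Uu=\Int^1(\OrSh)$. By \cite[Theorem 2.1]{GLT}, every field in $\Uu$ is
$\Omega$-stable, so $\Uu\subset\Aa$. All perturbations below are small enough to
stay in $\Uu$. We use three standard perturbations; see \cite{PR},
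\cite[Section 2]{PT} and \cite[Appendix A]{BGV}.

\begin{enumerate}
\item[(P1)] \emph{Linearization.} If $p$ is a rest point and $A_k\to DX(p)$,
there are fields $Y_k\to X$ that are linear near $p$, with matrices $A_k$. For a
hyperbolic closed trajectory, there are smooth fields $Y_k\to X$ for which the
Poincar\'e map of its continuation is locally linear and the arguments of all
multipliers are rational multiples of $\pi$.

\item[(P2)] \emph{Flattening.} Let the field be smooth near $a\notin\Omega$. Let
$\Sigma$ be a transversal at $a$, and let $N\subset\Sigma$ be a $C^1$ submanifold
through $a$ with $T^u_a\cap T_a\Sigma\subset T_aN$. An arbitrarily small
perturbation in a thin flow box preceding $a$ preserves the trajectory of $a$ and
gives $W^u_\loc(a)\cap\Sigma\subset N$. (The required change of the Poincar\'e
map is tangent to the identity, so its cutoff to a small disc is $C^1$-close to
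the identity.) The same holds for $W^s_\loc$, with a box following the point.

\item[(P3)] \emph{Franks' lemma.} Let the field be linear near a trajectory
segment. Let $B(t)$ be a continuous family of matrices of norm at most $\delta$
that vanish at the ends of the segment and annihilate the field vector. Then
$B(t)$ can be added to the variational equation by a perturbation of size
$O(\delta)$ that preserves the segment and is supported in an arbitrarily thin
tube. The constant does not depend on the segment. In particular, one can insert
any linear map that is close to the identity and fixes the field vector.
\end{enumerate}

The next lemma joins the past of one perturbation to the future of another.
Sliding $x$ along its trajectory, we can always satisfy its assumption on the
level of $\Ll$.

\begin{lem}\label{Splice}
Let $X\in\Aa$, and suppose that the level $\{\Ll=\Ll(x)\}$ does not meet
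$\Omega$. Let $Y_k^\pm\to X$ and $x_k^\pm\to x$. Let
$\Xi_k^\pm\subset T^*_{x_k^\pm}M$ be subspaces that annihilate
$Y_k^\pm(x_k^\pm)$ and converge to the same subspace. Then, for small $\theta>0$,
there are fields $Z_k\to X$ such that
$$
Z_k=Y_k^-\ \text{ on }\{\Ll\ge\Ll(x)+\theta\},\qquad
Z_k=Y_k^+\ \text{ on }\{\Ll\le\Ll(x)-\theta\}.
$$
Moreover, $Z_k$ has a trajectory with an invariant family of subspaces of
covectors that is generated by $(x_k^-,\Xi_k^-)$ on the first set and by
$(x_k^+,\Xi_k^+)$ on the second.
\end{lem}

\begin{proof}
Interpolating between $Y_k^-$ and $Y_k^+$ by a fixed function of $\Ll$, we get
fields $Y_k\to X$. Work in a chart around a short arc of the trajectory of $x$
that crosses the interpolation layer. Let $\gamma_k^\pm(t)$ be the trajectories
of $x_k^\pm$, and let $J_k^\pm(t)$ be their fundamental matrices, with
$J_k^-(0)=I$. Choose $J_k^+(0)\to I$ so that it takes $e_k=Y_k^-(x_k^-)$ to
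$Y_k^+(x_k^+)$ and $\ker\Xi_k^-$ to $\ker\Xi_k^+$.

Take a fixed smooth function $\chi(t)$ passing from 0 to 1 on this arc, and
bounded covectors $e_k^*$ with $e_k^*(e_k)=1$. Put
$$
\gamma_k=(1-\chi)\gamma_k^-+\chi\gamma_k^+,\qquad
J_k=(1-\chi)J_k^-+\chi J_k^++\dot\chi\,(\gamma_k^+-\gamma_k^-)\otimes e_k^* .
$$
Then $J_ke_k=\dot\gamma_k$. Hence the values $\dot\gamma_k$ and the derivatives
$\dot J_kJ_k^{-1}$ form compatible $C^1$ data for a vector field along
$\gamma_k$. They differ from the data of $Y_k$ by $o(1)$ and agree with them near
the ends of the arc. Whitney's extension theorem, followed by a fixed cutoff,
gives a $C^1$-small correction of $Y_k$ that realizes these data.
\end{proof}

The space $T^u$ depends only on the field near the closure of the negative
semitrajectory. So if $\Xi_k^-$ annihilates $T^u$ for $Y_k^-$, the resulting
family annihilates $T^u$ for $Z_k$. The same applies to $\Xi_k^+$ and $T^s$.

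\emph{Test pseudotrajectories.} Let $Y\in\Uu$ and let $p$ be a rest point. Take
$a\in W^s(p)\setminus\{p\}$ and $b\in W^u(p)\setminus\{p\}$, with transversals
$\Sigma_a$ and $\Sigma_b$. Put
\begin{equation}\label{test}
g(t)=\begin{cases}\phi(t,a),&t\le T/2,\\ \phi(t-T,b),&t>T/2.\end{cases}
\end{equation}
The jump of $g$ is exponentially small in $T$. By hyperbolicity, a trajectory
that stays close enough to the negative semitrajectory of $a$, under any
reparametrization, passes through $W^u_\loc(a)$. The analogous statement holds
for $b$. Suppose that $Y$ is linear, with matrix $A$, near the broken trajectory
from $a$ through $p$ to $b$. Shadowing \eqref{test} with $\ep\to0$, we get
\begin{equation}\label{seq}
\begin{gathered}
a_j\in W^u_\loc(a)\cap\Sigma_a,\qquad b_j\in W^s_\loc(b)\cap\Sigma_b,\\
a_j\to a,\qquad b_j\to b,\qquad b_j=e^{T_jA}a_j,\qquad T_j\to\infty .
\end{gathered}
\end{equation}
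We always take $\Sigma_a=\{|y|=|a|\}$. For $0<|y|\le|a|$, define $\tau(y)$ by
$|e^{-\tau(y)A_s}y|=|a|$. This smooth function satisfies
\begin{equation}\label{tau}
|y|\le Ce^{-c\tau(y)},\qquad |D\tau(y)|\le Ce^{C\tau(y)} .
\end{equation}

If a field is linear near $p$, an \emph{entrance} is a pair $(a,\Xi)$, where
$a\ne p$ lies in the stable subspace inside the domain of linearity, and
$\Xi\ne0$ is a space of covectors annihilating $T^s_a+T^u_a$. In particular,
$\xi_y=0$ for $\xi\in\Xi$.

\begin{lem}\label{Linear}
Let $Y\in\Uu$ be linear near $p$ and have an entrance $(a,\Xi)$. Suppose that the
smallest positive real part $\alpha$ belongs to one simple real eigenvalue or to
one simple conjugate pair. Then $p$ is a $u$-focus, and $\Xi$ is spanned by one
covector $\xi$, with $\xi_z\ne0$.
\end{lem}

\begin{proof}
We use the coordinates $(y,z,w)$, with $z\in\RR$ in the real case. Let
$b=(0,b_z,0)$, where $b_z\ne0$.

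Suppose that $\xi\in\Xi\setminus\{0\}$ and that either $\xi_z=0$ or $z$ is real.
If $\xi_z\ne0$, choose $b_z$ so that $\xi_zb_z<0$. Take $\sigma>0$ with
$(1+\sigma)\alpha<\rho$. Flatten $W^u_\loc(a)\cap\Sigma_a$ into the $C^1$
hypersurface $\{\xi(x)=|(z,w)|^{1+\sigma}\}$. For the points in \eqref{seq} we
then get
$$
ce^{-(1+\sigma)\alpha T_j}\le\xi(a_j)\le Ce^{-\rho T_j},
$$
which is impossible.

So $p$ is a $u$-focus, and the map $\xi\mapsto\xi_z$ is injective on $\Xi$. If
$\dim\Xi=2$, then $\ker\Xi=\{z=Kw\}$ for a linear map $K$. Flatten into this
subspace. Then $z(b_j)=e^{\lambda T_j}Ke^{-T_jA_w}w(b_j)\to0$, contrary to
$b_z\ne0$.
\end{proof}

Fix $X\in\Uu$. Let $x\notin\Omega$, and let $\Xi\ne0$ be a subspace of $T_x^*M$.
We call the pair $(x,\Xi)$ \emph{accessible} if it is a limit of pairs
$(x_k,\Xi_k)$ such that $\Xi_k$ annihilates $T^u_{x_k}$ for some fields
$Y_k\to X$. Accessibility is invariant under the flow. By a diagonal argument, it
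is also preserved under limits in which the field varies. Put
$$
P=\{\Lambda^+(x):\ \text{$(x,\Xi)$ is accessible for some $\Xi$ annihilating $T^s_x$}\}.
$$
Let $Q$ be the corresponding set for $-X$. Note that $\Lambda^+(x)\in P$ and
$\Lambda^-(x)\in Q$ for every tangency $x$ of $X$.

\begin{lem}\label{Focus}
If $(x,\Xi)$ is accessible and $\Xi$ annihilates $T^s_x$, then $\Lambda^+(x)$ is
a $u$-focus and $\Xi$ is spanned by one leading covector.
\end{lem}

\begin{proof}
We may choose any fields $Y_k^+\to X$ and any pairs
$(x_k^+,\Xi_k^+)\to(x,\Xi)$ that annihilate $T^s$ for these fields. Lemma
\ref{Splice} then gives fields in $\Uu$ that equal $Y_k^+$ near $\Lambda^+(x)$
and for which $\Xi_k^+$ annihilates both $T^s$ and $T^u$. We make four such
choices. The first two steps are essentially contained in \cite{PT}.

\emph{Step 1: $\Lambda^+(x)$ is a rest point.} Otherwise, take $x_k^+$ on stable
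manifolds of closed trajectories and apply (P1). We get a field in $\Uu$ with a
linear Poincar\'e map $F$, a point $a$ of its stable subspace, and a nonzero
covector $\xi$ on the section annihilating $T^s_a$ and $T^u_a$. Flatten into
$\{\xi=0\}$. As in \eqref{seq}, for every small $b\ne0$ in the unstable subspace
there are $b_j\to b$ and $n_j\to\infty$ with $\xi(F^{-n_j}b_j)=0$. A power of $F$
has positive spectrum, so the normalized covectors $\xi\circ F^{-n}$ have only
finitely many limit points. Each of these is nonzero on the unstable subspace. A
point $b$ outside their kernels gives a contradiction.

\emph{Step 2: no eigenvalue at $p=\Lambda^+(x)$ with the smallest positive real
part is real.} Otherwise, in (P1) we can make such an eigenvalue simple and
strictly weaker than the other unstable eigenvalues. This contradicts Lemma
\ref{Linear}.

\emph{Step 3: $p$ is a $u$-focus.} Otherwise, by (P1), we get a field $Y\in\Uu$
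that is linear near $p$, has an entrance with a covector $\xi$, and has exactly
two distinct simple pairs with the smallest positive real part. Let $\Pi_1$ and
$\Pi_2$ be the spectral projections onto their planes, and put
$\xi_i=\xi\circ\Pi_i$. Fix a small $\delta>0$.

Suppose that $\xi_1$ and $\xi_2$ are both nonzero. Use (P3) to add
$-\delta\Pi_2$ along a long part of the entering trajectory. This makes
$|\xi_1|/|\xi_2|$ arbitrarily small. Then insert a map close to the identity that
removes $\xi_1$. So, renumbering if necessary, we may assume that there is an
entrance with $\xi_1=0$.

Now add the field $\delta\chi(x)\Pi_2x$, where $\chi$ is a cutoff supported very
near $p$ and equal to 1 near $p$. This perturbation has size $O(\delta)$. It
preserves the entering trajectory and the equality $\xi_1=0$. The first pair is
now strictly the weakest, which contradicts Lemma \ref{Linear}.

\emph{Step 4.} Linearize without changing $DX(p)$. Lemma \ref{Linear} gives
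$\dim\Xi=1$. If $\Xi$ annihilated $E^{cs}_x$, we could choose $\Xi_k^+$ with the
same property. We would then get an entrance with $\xi_z=0$, again contradicting
Lemma \ref{Linear}.
\end{proof}

In particular, if $p\in P$, any sufficiently close linearization at $p$ can be
supplied with an entrance $(a,\RR\xi)$, $\xi_z\ne0$, by a small perturbation
above the level $\Ll(p)$. The symmetric statement holds for $Q$, with a
perturbation below this level.

\begin{lem}\label{Disj}
$P\cap Q=\emptyset$.
\end{lem}

\begin{proof}
Let $p\in P\cap Q$. Then the weakest stable eigenvalues at $p$ also form a simple
pair $-\alpha'\pm i\omega'$. Denote the corresponding complex coordinate by $z'$.
Linearize so that $\omega/\omega'$ is rational, and apply Lemma \ref{Splice} on
both sides of $p$. We get a field in $\Uu$ with an entrance $(a,\RR\xi)$, where
$\xi_z\ne0$, and an entrance $(b,\RR\eta)$ for the reversed field, where
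$\eta_{z'}\ne0$.

Before applying Lemma \ref{Splice}, we may move $a$ and $b$ slightly within the
stable and unstable subspaces, keeping $\xi$ and $\eta$ fixed. The functions
$$
T\mapsto\re(\eta_{z'}a_{z'}e^{i\omega'T}),\qquad
T\mapsto\re(\xi_zb_ze^{-i\omega T})
$$
have a common period. Choose $a_{z'}\ne0$, so that the first has finitely many
zeros per period. Then choose $b_z$ so that the two functions have no common
zero.

Flatten at $a$ into $\{\xi=0\}$ and at $b$ into $\{\eta=0\}$. By \eqref{seq},
$$
e^{\alpha'T_j}\eta(e^{T_jA}a_j)=0,\qquad e^{\alpha T_j}\xi(e^{-T_jA}b_j)=0 .
$$
Hence both functions tend to zero along $T_j$, which is impossible.
\end{proof}

Define $G_x$ and $H_x$ using this set $P$. If $\Lambda^-(x)\in P$, then
$\Lambda^-(x)\notin Q$, so $x$ is not a tangency.

\begin{lem}\label{Codim}
If $\Lambda^-(x)=p\in P$, then $\codim H_x\le1$.
\end{lem}

\begin{proof}
Suppose not. Since $x$ is not a tangency, $\codim H_x=2$ and $x\in W^{uu}(p)$.
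The annihilator of $H_x$ vanishes on $E^{uu}_x$ and restricts injectively to
$T^u_x$. Linearize at $p$, create an entrance, and apply Lemma \ref{Splice} at
$x$ to retain this configuration. We get a field in $\Uu$ with an entrance
$(a,\RR\xi)$, $\xi_z\ne0$, and a point $b=(0,0,b_w)$ such that
$T^s_b\subset\{z=Ky\}$ for a linear map $K$.

Move $a$ forwards and $b$ backwards by a long time $t$. Then
$|\xi_w|/|\xi_z|\to0$, and $K$ is replaced by $e^{-\lambda t}Ke^{tA_s}\to0$. By
(P3) we may therefore assume that $\xi_w=0$ and $K=0$. After a rotation of the
coordinate $z$, we may take $\xi=\re z$.

Put $f(y)=e^{-1/|y|}e^{i\omega\tau(y)}$ and $f(0)=0$. By \eqref{tau}, $f$ is of
class $C^1$ and $Df(0)=0$. Let $\Sigma_b=\{|w|=|b_w|\}$. Flatten at $a$ into
$\{\re z=0\}$ and at $b$ into $\{z=f(y)\}$. In \eqref{seq} we have
$T_j=\tau(y(b_j))$. Therefore
$$
z(a_j)=e^{-\lambda T_j}f(y(b_j))=e^{-\alpha T_j}e^{-1/|y(b_j)|}>0,
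$$
which contradicts $\re z(a_j)=0$.
\end{proof}

\begin{lem}\label{Propag}
Let $\Lambda^-(x)=p\in P$, and let $\eta$ annihilate $G_x$ but not $T^u_x$. Then
$(x,\RR\eta)$ is accessible.
\end{lem}

\begin{proof}
Approximate $X$ by fields that are linear near $p$ and have an entrance.
Approximate $(x,\eta)$ by pairs that satisfy the assumptions of the lemma for
these fields; if $x\in W^{uu}(p)$, take the points in the strong unstable
manifolds. Since accessibility is preserved under limits, it suffices to treat
one such field. Moving along the trajectory, we may assume that $x=b=(0,b_z,b_w)$
lies in the domain of linearity. Then
$$
\eta=(\eta_y,\eta_z,0),\qquad\eta_z\ne0,\qquad\re(\eta_z\lambda b_z)=0 .
$$
Let $(a,\RR\xi)$ be the entrance, where $\xi=(0,\xi_z,\xi_w)$ and $\xi_z\ne0$.

Let $T\to\infty$ along a sequence for which $\xi_ze^{-\lambda T}=c_T\eta_z$ with
$c_T>0$. Thus $c_T$ is a constant multiple of $e^{-\alpha T}$. Put
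$$
\eta_T=(\eta_y,\ \eta_z,\ c_T^{-1}\xi_we^{-TA_w}),\qquad
b_T=(e^{TA_s}a,\ b_z+\zeta_T,\ b_w).
$$
Then $\eta_T\to\eta$. Since $\eta_z\ne0$, we can choose $\zeta_T\to0$ so that
$\eta_T(Ab_T)=0$. Transporting $(b_T,c_T\eta_T)$ backwards by time $T$, we get
$$
e^{-TA}b_T\to a,\qquad
c_T\eta_T\circ e^{TA}=(c_T\eta_ye^{TA_s},\xi_z,\xi_w)\to\xi .
$$
Use Lemma \ref{Splice} to join the past of $(a,\RR\xi)$ to the future of these
pairs. For the resulting fields, $\eta_T$ annihilates $T^u_{b_T}$. Since
$(b_T,\eta_T)\to(b,\eta)$, the lemma follows.
\end{proof}

We can now show that $P$ is admissible. By Lemma \ref{Focus}, it consists of
$u$-foci. Let $H_x\ne T_xM$, and let $\Xi$ be the annihilator of $H_x$. If
$\Lambda^-(x)\notin P$, then $\Xi$ annihilates $T^u_x$, so $(x,\Xi)$ is
accessible. If $\Lambda^-(x)\in P$, then $\Xi$ is a line by Lemma \ref{Codim}. It
does not annihilate $T^u_x$, because $x$ is not a tangency. So $(x,\Xi)$ is
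accessible by Lemma \ref{Propag}. In both cases the definition of $P$ and Lemma
\ref{Focus} give \eqref{cond}.

By symmetry, $Q$ is admissible for $-X$. Lemma \ref{Disj} now shows that
$X\in\ST$. Theorem \ref{Main} is proved.

\section{Proof of Theorem \ref{Rate}}

The set $S$ is open and is contained in $\Sh_\mu$. Suppose that
$X\in\Int^1(\Sh_\mu)\setminus S$. By Theorem \ref{Main}, $X\in\ST$. So $X$ has a
tangency on the stable manifold of a $u$-focus $p$, with a leading covector. By
(P1), Lemma \ref{Splice} and (P2), there is a field $Y\in\Int^1(\Sh_\mu)$ that is
linear near $p$ and has an entrance $(a,\RR\xi)$ with
\begin{equation}\label{flat}
\xi_z\ne0,\qquad W^u_\loc(a)\cap\Sigma_a\subset\{\xi=0\}.
\end{equation}
We shall perturb $Y$ so that the allowed changes of the passage time near $p$
have no effect on the angle of rotation.

Fix $b=(0,b_z,0)$ with small $b_z\ne0$. Choose $T_j\to\infty$ such that
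$\xi_zb_ze^{-i\omega T_j}>0$. For a small $c>0$ and large $j$, the map
\eqref{test} with $T=T_j$ is a $d_j$-pseudotrajectory, where $d_j=e^{-cT_j}$.
Denote it by $g_j$, and put
$$
\delta_j=\mu(d_j)^{1/2}+T_j^{-1/2}\to0 .
$$
For $y\ne0$ and $z\ne0$, the function
$$
\Theta(y,z)=\tau(y)+\alpha^{-1}\log(|b_z|/|z|)
$$
is a first integral of the linear field.

Take a smooth function $f$ supported in $[-2,2]$ with $f(s)=s$ for $|s|\le1$.
Take a smooth function $\beta$ with integral 1, supported in $[c_1,2c_1]$, where
$c_1>0$ is small. Let $\chi(w)$ be a cutoff equal to 1 near $w=0$ and supported
in a small ball. Let $V_j$ be the field whose only nonzero component is the
$z$-component
$$
-i\omega z\,\delta_j\,f\!\left(\frac{\Theta-T_j}{\delta_jT_j}\right)
\beta\!\left(\frac{\tau(y)}{T_j}\right)\chi(w).
$$
On its support we have $\tau\le2c_1T_j$ and $|z|\le Ce^{-\alpha T_j/2}$. By
\eqref{tau}, $|z|\,|D\tau|\to0$ there if $c_1$ is small. Hence the derivatives of
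$V_j$ in $y$ and $w$ tend to zero. Its derivative in $z$ is $O(\delta_j+1/T_j)$.
Thus $\|V_j\|_{C^1}\to0$.

Pass to a subsequence for which the intervals $[T_j/2,2T_j]$ are disjoint and
$\sum\|V_j\|_{C^1}$ is so small that $Z=Y+\sum V_j\in\Sh_\mu$. Let $L$ be the
constant for $Z$. The perturbation changes only $\arg z$, and it vanishes where
$y=0$ or $z=0$. So $\Theta$ is still a first integral, \eqref{flat} still holds,
and each $g_j$ is still a $d_j$-pseudotrajectory.

Shadow $g_j$ with accuracy $\ep_j\to0$ and a reparametrization from
$\Rep(L\mu(d_j))$. We get trajectory segments of $Z$ from
$a_j\in W^u_\loc(a)\cap\Sigma_a$ to $b_j\to b$. Their durations $T_j'$ satisfy
$$
|T_j'-T_j|\le L\mu(d_j)T_j+o(1).
$$
On the $j$th segment $\Theta=T_j'+o(1)$, so $|\Theta-T_j|\le\delta_jT_j$ for
large $j$. Only $V_j$ acts on this segment, and $\chi(w)=1$ there. The total
change of $\arg z$ along the segment is therefore
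$$
\omega T_j'-\omega(\Theta-T_j)=\omega T_j+o(1).
$$
The term $\xi_w(w(a_j))$ is $O(e^{-\rho T_j'})$. It follows that
$$
e^{\alpha T_j'}\xi(a_j)=\re(\xi_zb_ze^{-i\omega T_j})+o(1)=|\xi_zb_z|+o(1).
$$
This contradicts \eqref{flat}. Theorem \ref{Rate} is proved.

\section{Proof of Theorem \ref{Dim}}

Clearly $S\subset\ST$. Suppose that $X\in\ST$ has a tangency $x$. Then
$\Lambda^+(x)\in P$ and $\Lambda^-(x)\in Q$, so $\dim T^s_x\le n-2$ and
$\dim T^u_x\le n-2$. These two spaces contain $X(x)$ and span a hyperplane. Hence
$n-1\le2n-5$, that is, $n\ge4$. So $\ST=S$ for $n\le3$.

Now let $n\ge4$. We place a connection of the kind used in \cite{PT} inside a
flow box. Start with a Morse--Smale gradient field on $M$. Take a flow box all of
whose trajectories come from one source and go to one sink. Let $N$ be its middle
section, a disc of dimension $n-1$.

Create two cancelling pairs of critical points in the box \cite{Mil}. Before $N$,
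create $q$ and $q'$, with unstable manifolds of dimensions 2 and 1. After $N$,
create $p'$ and $p$, with unstable manifolds of dimensions 3 and 2. Each pair is
joined by one transverse trajectory, from $q$ to $q'$ and from $p'$ to $p$. All
trajectories leaving $p$ go to the sink, and all trajectories entering $q$ come
from the source.

In Morse coordinates, add a rotation in the unstable plane of $p$. At $q$, slow
down the contraction in one stable plane and add a rotation in this plane. These
changes, made with cutoffs, preserve the Lyapunov function and the local stable
and unstable manifolds. Now $p$ is a $u$-focus for the field, with $E^{cs}=TM$,
and $q$ is a $u$-focus for the reversed field.

The compact sets
$$
K^u=(W^u(q)\cup W^u(q'))\cap N,\qquad K^s=(W^s(p)\cup W^s(p'))\cap N
$$
are unions of submanifolds of dimensions at most 1 and $n-3$, respectively.
Change the passage through $N$ by a compactly supported isotopy so that a point
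of the curve $W^u(q)\cap N$ is carried to a point $x$ of $W^s(p)\cap N$, with
derivative in general position. Then $T^u_x\cap T^s_x=\RR X(x)$, so
$T^u_x+T^s_x$ is a hyperplane. Also, the four-dimensional space $E^{cs}_x$ of the
reversed field at $q$ is transverse to $T^s_x$. The point $x$ is isolated in
$K^u\cap K^s$. Since $1+(n-3)<\dim N$, a small further isotopy away from $x$
removes all other intersections.

The resulting field has a Lyapunov function and finitely many rest points, all
hyperbolic, so it belongs to $\Aa$. Its only tangencies lie on the trajectory of
$x$, where \eqref{cond} holds in both time directions with $P=\{p\}$ and
$Q=\{q\}$. On trajectories leaving $p$ we have $T^s=TM$, and on trajectories
entering $q$ we have $T^u=TM$. So these sets are admissible, and the field
belongs to $\ST\setminus S$. Theorem \ref{Dim} is proved.

\section{Conclusion}

Robust oriented shadowing and robust standard shadowing are both equivalent to
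the condition of Definition \ref{Adm}. This condition is weaker than structural
stability on every closed manifold of dimension at least 4. Any prescribed rate
for the reparametrizations restores structural stability. These statements concern
the space of $C^1$ vector fields. The perturbations in Lemma \ref{Linear} and
Theorem \ref{Rate} need not be $C^\infty$, and we make no claim about interiors
taken within the set of $C^\infty$ fields.

\end{document}
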